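\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Factorization of Loops in $SU(2)$ without Toeplitz Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pickrell's factorization theorems for loops in $SU(2)$, including the critical case $W^{1/2}$. Three elementary inequalities between tails of Fourier series take the place of Toeplitz determinant identities.
\end{abstract}
\maketitle

\setcounter{section}{-1}

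\section{Introduction}

Our purpose is to give a simple proof of the main results of \cite{P}, for all of the function spaces treated there. We collect these results in Theorems \ref{half} and \ref{main}.

Let $\Delta$ be the open unit disk, $H^+\subset L^2(S^1)$ the Hardy space, and $H^-$ its orthogonal complement. A star denotes the pointwise conjugate, or adjoint, on $S^1$. We write $W^s$ for the $L^2$ Sobolev spaces, and $C^s$ for the H\"older spaces with $s>0$ nonintegral. Put
$$r_n(\zeta)=\mathbf a(\zeta)\mat{1}{\zeta z^{-n}}{-\bar\zeta z^n}{1},
\qquad \mathbf a(\zeta)=(1+|\zeta|^2)^{-1/2}.$$
The definitions of triangular factorization and of the operators $A$, $A_1$ are recalled in Section \ref{toeplitz}.

\begin{theorem}\label{half}
Let $X$ be $W^s$ with $s\ge1/2$, or $C^\infty$, or the space of Laurent polynomials. For a measurable loop $k_2:S^1\to SU(2)$, these conditions are equivalent:

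($a_2$) There are $c,d\in H^+\cap X$, with $c(0)=0$, $d(0)>0$ and no common zero in $\Delta$, such that
$$k_2=\mat{d^*}{-c^*}{c}{d}.$$

($b_2$) $k_2=\lim_{n\to\infty} r_n(\zeta_n)\cdots r_1(\zeta_1)$, where $\zeta=\sum_{n\ge1}\zeta_nz^n\in X$.

($c_2$) There is a triangular factorization
$$k_2=\mat{1}{x^*}{0}{1}\mat{a_2}{0}{0}{a_2^{-1}}u,\qquad a_2>0,\quad x\in zH^+\cap X.$$

The product in ($b_2$) converges in $X$ for every $\zeta\in zH^+\cap X$, and $\zeta\mapsto x$ is a bijection of $zH^+\cap X$ onto itself. For $X=C^s$, condition ($a_2$) holds if and only if ($c_2$) holds with $u\in C^s$.

The corresponding statements, with $\eta,y\in H^+\cap X$, hold for the conditions:

($a_1$) There are $a,b\in H^+\cap X$, with $a(0)>0$ and no common zero in $\Delta$, such that
$$k_1=\mat{a}{b}{-b^*}{a^*}.$$

($b_1$) $k_1=\lim_{n\to\infty} r_n(\eta_n)^T\cdots r_0(\eta_0)^T$.

($c_1$) There is a triangular factorization
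$$k_1=\mat{1}{0}{y^*}{1}\mat{a_1}{0}{0}{a_1^{-1}}u,\qquad a_1>0.$$
\end{theorem}

\begin{remark}
As in \cite{P}, only $k_2$ has to be considered. The involution
\begin{equation}\label{sigma}
\sigma(g)=VgV^{-1}=\mat{g_{22}}{z^{-1}g_{21}}{zg_{12}}{g_{11}},\qquad V=\mat{0}{1}{z}{0},
\end{equation}
exchanges the two lists of conditions, with $(c,d)=(zb,a)$, $\zeta=z\eta$ and $x=zy$.
\end{remark}

\begin{theorem}\label{main}
Let $X$ be $W^{1/2}$, $C^s$ or $C^\infty$. For $g\in X(S^1,SU(2))$, these conditions are equivalent:

(i) $g$ has a triangular factorization, with factors in $X$ if $X$ is $C^s$ or $C^\infty$.

(ii) There are loops $k_1,k_2$ satisfying ($a_1$), ($a_2$), and $\chi\in X(S^1,i\mathbb R)$, such that
$$g=k_1^*\mat{\lambda}{0}{0}{\lambda^{-1}}k_2,\qquad \lambda=e^\chi.$$

(iii) $A(g)$ and $A_1(g)$ are invertible.

The triangular factorization and the triple $(k_1,\lambda,k_2)$ are unique.
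\end{theorem}

\begin{remarks}
(a) These statements contain Theorems 0.1, 0.2, 2.1, 2.3, 3.1 and 3.2 of \cite{P}, in the numbering of the arXiv version. To see this, note the following. For polynomials the absence of common zeros is automatic, since $cc^*+dd^*=1$ extends to $\mathbb C\setminus\{0\}$. If $X$ is an algebra, then $k_2,x\in X$ forces $u\in X$ in ($c_2$). Convergence in $X$ implies the locally uniform convergence in $\Delta$ used in \cite{P}. Finally, the loops $e^\chi$ make up the identity component of $X(S^1,S^1)$, by Lemma \ref{scalar}.

(b) In \cite{P} the $W^{1/2}$ case depends on product formulas for Toeplitz determinants, obtained by Lie theory in \cite{P0}, on the Szeg\H{o}--Widom formula, and on a combinatorial positivity theorem for $\zeta\mapsto x$. The sequel \cite{BP} also bases the $W^{1/2}$ theory on determinants, and it derives convergence in $W^{1/2}$ from the basic representation. Its extension to $VMO$ uses a factorization of $A(g)$ into possibly unbounded operators. We neither use nor reprove any of these results.
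\end{remarks}

Write $\tau_n(f)=\sum_{j>n}|f_j|^2$ for $f=\sum f_jz^j$. We obtain the equivalences in Theorem \ref{half}, for all $X$ at once, from the cycle of inequalities
\begin{equation}\label{cycle}
\tau_n(c)+\tau_n(d)\le\tau_n(\zeta)\le\tau_n(x)\le\|A(k_2)^{-1}\|^2\big(\tau_n(c)+\tau_n(d)\big).
\end{equation}
In Theorem \ref{main} the delicate point is that the factors of a $W^{1/2}$ loop lie in $W^{1/2}$. We deduce this from the fact that the bounded symbols of Hilbert--Schmidt Hankel operators form an algebra.

Several ingredients are borrowed. The product in ($b_2$) is the $SU(2)$ nonlinear Fourier series. Lemma \ref{strip} (layer stripping) and the $L^2$ convergence of the product come from Tsai's thesis \cite{Ts}, which follows Tao and Thiele \cite{TT}; see also \cite{AMT}. Relations similar to (\ref{key}) are used in \cite{M} to prove weighted $l^1$ and decay estimates when $d$ is outer. The linear system (\ref{system}) is essentially that of \cite{P0} and \cite{BP}, and the formulas (\ref{recover}) are those of \cite{P}. The way we derive (ii) from these formulas is modeled on the thematic factorizations of Peller and Young \cite{PY}, and the passage from $\lambda$ to $\lambda^*$ in Section \ref{proofmain} is an instance of the recovery principle of Peller and Khrushchev \cite{PK}. Section \ref{toeplitz} is classical (\cite{CG}, \cite{Pe}). So is Lemma \ref{scalar}, which combines Coburn's lemma with the degree theory of Boutet de Monvel and Gabber (see \cite{BN}). We prove all of these facts in the form needed. Our contribution is the cycle (\ref{cycle}) and the resulting route to the two theorems.

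Section \ref{toeplitz} contains preliminaries on Toeplitz operators. Theorem \ref{half} is proved in Section \ref{proofhalf}, and Theorem \ref{main} in Section \ref{proofmain}.

\begin{notation}
The circle has total measure $1$, and boundary values are understood in the Hardy space sense. We write $\mathcal H^\pm=H^\pm\otimes\mathbb C^2$, $P_\pm$ for the orthogonal projections, and $\epsilon_1,\epsilon_2$ for the standard basis of $\mathbb C^2$.
\end{notation}

Apart from elementary Fredholm theory, we take for granted only these textbook facts.

(F1) The product of two elements of $H^+$ is integrable, and its Fourier series is the product of their Taylor series. In particular it has no negative modes.

(F2) If $m>0$ and $m^{\pm1}\in L^2$, then the outer function $h=\exp(2P_+\log m-\int\log m)$ satisfies $h^{\pm1}\in H^+$, $h(0)>0$, and $|h|=m$ on $S^1$.

(F3) The projections $P_\pm$ are bounded on $C^s$ (Privalov), and
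$$\|ff'\|_{C^s}\le K(\|f\|_\infty\|f'\|_{C^s}+\|f\|_{C^s}\|f'\|_\infty).$$

(F4) We have $\sum|j||f_j|^2=\iint|f(z)-f(z')|^2|z-z'|^{-2}$, and this is a constant multiple of the Dirichlet integral of the harmonic extension of $f$. A smooth function with finite Dirichlet integral on an annulus $r<|w|<1$ has radial limits a.e.\ on $S^1$, and these define an element of $W^{1/2}$.

\section{Toeplitz Operators and Triangular Factorization}\label{toeplitz}

A triangular factorization of a loop $g$ is an identity
$$g=l\,\diag(t,t^{-1})\,u\quad\text{a.e.\ on }S^1,\qquad t\in\mathbb C\setminus\{0\},$$
in which $u$ and $l^*$ have entries in $H^+$, have determinant $1$, and are unipotent upper triangular at $z=0$. (The middle factor is written $ma$ in \cite{P}.) Note that $u^{-1}$ and $(l^*)^{-1}$ also have entries in $H^+$.

For bounded $g$, the Toeplitz and Hankel operators on $\mathcal H^+$ are $A(g)f=P_+(gf)$ and $C(g)f=P_-(gf)$. For scalar symbols we write $\dot A$ and $\dot C$. The shifted operator $A_1(g)$ is the compression of multiplication by $g$ to $H^+\oplus zH^+=V\mathcal H^+$. Since $V^2=z$, it is unitarily equivalent to $A(\sigma(g))$.

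The block matrix of $C(g)$ is $(g_{-i-j-1})_{i,j\ge0}$. Thus $C(g)$ is Hilbert--Schmidt exactly when $P_-g\in W^{1/2}$. It is compact when $g$ is continuous, by approximation with Laurent polynomials. If $g$ has unitary values, then
\begin{equation}\label{unitary}
A(g)^*A(g)=1-C(g)^*C(g).
\end{equation}

\begin{lemma}\label{invert}
Let $g:S^1\to SU(2)$ be continuous or in $W^{1/2}$, and suppose that $A(g)$ is injective. Then $A(g)$ is invertible. If $g\in C^s$, then $A(g)^{-1}$ preserves $\mathcal H^+\cap C^s$.
\end{lemma}

\begin{proof}
A compact operator attains its norm, so (\ref{unitary}) gives $\|C(g)\|<1$. In $SU(2)$ we have $g^*=Jg^TJ^{-1}$, where $J$ is rotation by $\pi/2$, and the matrix of $C(g^T)$ is the transpose of that of $C(g)$. Hence $\|C(g^*)\|<1$ too. By (\ref{unitary}), both $A(g)$ and $A(g)^*=A(g^*)$ are bounded below.

Let $g\in C^s$. For any Laurent polynomial $q$, (F3) gives
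$$\|C(g)f\|_{C^s}\le K'\|g-q\|_\infty\|f\|_{C^s}+K_q\|f\|_\infty,$$
with $K'$ independent of $q$. Since $\|g-q\|_\infty$ can be made arbitrarily small, the Arzel\`a--Ascoli theorem shows that $C(g)$ is compact in the $C^s$ norm. The injective operator $A(g^*)A(g)=1-P_+g^*C(g)$ is therefore invertible on $\mathcal H^+\cap C^s$. Now use $A(g)^{-1}=(A(g^*)A(g))^{-1}A(g^*)$.
\end{proof}

\begin{proposition}\label{triangular}
A loop $g:S^1\to SU(2)$ has at most one triangular factorization. If $A(g)$ and $A_1(g)$ are invertible, then it has one, and the factors are $C^s$ when $g$ is.
\end{proposition}

\begin{proof}
Given two factorizations, (F1) shows that
$$\tilde l^{-1}l\,\diag(t,t^{-1})=\diag(\tilde t,\tilde t^{-1})\,\tilde uu^{-1}$$
has neither positive nor negative modes. This constant matrix is both lower and upper triangular, so the factorizations agree.

For existence, let $M$ have columns $A(g)^{-1}\epsilon_1$ and $A(g)^{-1}\epsilon_2$, and put $N=gM$. Then $N-1$ has entries in $H^-$, so $\det M=\det N=1$ by (F1). If $M_{22}(0)$ were zero, $M\epsilon_2$ would be a nonzero element of $\ker A_1(g)$. So the $(1,1)$ entry $t$ of $M(0)^{-1}$ is nonzero, and $M(0)^{-1}=l_0\diag(t,t^{-1})u_0$ with $l_0$ lower and $u_0$ upper unipotent. Take $l=Nl_0$ and $u=u_0M(0)M^{-1}$. If $g\in C^s$, these are $C^s$ by Lemma \ref{invert}.
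\end{proof}

\section{Proof of Theorem \ref{half}}\label{proofhalf}

Summation by parts gives
\begin{equation}\label{abel}
\sum_{j\ge1}j^{2s}|f_j|^2=\sum_{n\ge0}\big((n+1)^{2s}-n^{2s}\big)\tau_n(f).
\end{equation}
So if $X$ is $W^s$, $C^\infty$ or the space of Laurent polynomials, and the tails of $f\in H^+$ are dominated by those of an element of $X$, then $f\in X$.

Write $[c,d]$ for the $SU(2)$ valued loop with second row $(c,d)$. For $n\ge0$, let $\mathcal K_n$ be the set of such loops with $c\in z^{n+1}H^+$, $d\in H^+$ and $d(0)>0$. Put $\rho([c,d])=d(0)$.

\begin{lemma}\label{strip}
For $n\ge1$, the map $(q,\zeta)\mapsto q\,r_n(\zeta)$ is a bijection from $\mathcal K_n\times\mathbb C$ onto $\mathcal K_{n-1}$, and $\rho(q\,r_n(\zeta))=\mathbf a(\zeta)\rho(q)$.
\end{lemma}

\begin{proof}
The second row of $[c,d]\,r_n(\zeta)$ is
$$\mathbf a(\zeta)\,(c-\bar\zeta z^nd,\ d+\zeta z^{-n}c).$$
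This shows that the map takes values in $\mathcal K_{n-1}$, and it gives the formula for $\rho$. Now let $[c,d]\in\mathcal K_{n-1}$, and multiply by $r_n(\zeta)^{-1}=r_n(-\zeta)$. The first entry of the new row lies in $z^{n+1}H^+$ exactly when $\bar\zeta=-c_n/d(0)$. The second entry then lies in $H^+$ and takes the value $d(0)/\mathbf a(\zeta)>0$ at $0$.
\end{proof}

Consequently each $k\in\mathcal K_0$ determines a unique sequence $(\zeta_n)$ such that for all $n\ge0$
\begin{equation}\label{split}
k=q_np_n,\qquad q_n\in\mathcal K_n,\qquad p_n=r_n(\zeta_n)\cdots r_1(\zeta_1)=[c^{(n)},d^{(n)}].
\end{equation}
The second row of $r_n(\zeta)[c,d]$ is $\mathbf a(\zeta)(c-\bar\zeta z^nd^*,\ d+\bar\zeta z^nc^*)$. By induction, $c^{(n)}$ and $d^{(n)}$ are polynomials of degree at most $n$.

\begin{proof}[Proof of Theorem \ref{half}]
We write $k$ for $k_2$. We prove $(b_2)\Rightarrow(a_2)\Rightarrow(c_2)\Rightarrow(b_2)$, with one inequality of (\ref{cycle}) for each implication, and then show that $x$ can be prescribed.

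\emph{Step 1: $(b_2)\Rightarrow(a_2)$.} Let $\zeta\in zH^+\cap X$. We measure the distance between $SU(2)$ valued loops by the $L^2$ distance between their second rows. This distance is right invariant, and $\|q-1\|^2=2-2\rho(q)$ for $q\in\mathcal K_0$. For $m>n$, Lemma \ref{strip} shows that $p_mp_n^{-1}\in\mathcal K_n$ and
$$\|p_m-p_n\|^2=2-2\prod_{n<j\le m}\mathbf a(\zeta_j)\le2-2e^{-\tau_n(\zeta)/2}\le\tau_n(\zeta).$$
So $p_n$ converges in $L^2$ to an $SU(2)$ valued loop $k=[c,d]$. The loop $q_n=kp_n^{-1}$ lies in $\mathcal K_n$, with $\rho(q_n)=\prod_{j>n}\mathbf a(\zeta_j)>0$. Thus (\ref{split}) holds, and $k$ determines $\zeta$. Since $c^{(n)}$ and $d^{(n)}$ have degree at most $n$,
$$\tau_n(c)+\tau_n(d)\le\|k-p_n\|^2\le\tau_n(\zeta).$$
Hence $c,d\in X$. The same display gives
$$\tau_j(c-c^{(n)})+\tau_j(d-d^{(n)})\le\tau_{\max(j,n)}(\zeta)=\tau_j\Big(\sum_{i>n}\zeta_iz^i\Big),$$
so $p_n\to k$ in $X$, by (\ref{abel}).

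The $(2,2)$ entry of $q_n$ is $c\,c^{(n)*}+d\,d^{(n)*}$, where the starred factors are Laurent polynomials. It therefore vanishes at any common zero $w\in\Delta\setminus\{0\}$ of $c$ and $d$. But it tends to $1$ in $H^+$, hence at $w$. Since also $d(0)>0$, there is no common zero.

\emph{Step 2: $(a_2)\Rightarrow(c_2)$.} In this step $X$ may also be $C^s$. Suppose that $A(k^*)f=0$. Then $f\in k\mathcal H^-$, so $f_1\in d^*H^-+c^*H^-\subset H^-$, and $f_1=0$. The kernel of $A(k^*)$ is thus identified with
$$E=\{f_2\in H^+:\ c^*f_2,\ d^*f_2\in H^-\}.$$
This space is finite dimensional by (\ref{unitary}), because $C(k^*)$ is compact. It is also invariant under the backward shift $f\mapsto(f-f(0))/z$. If $E\ne0$, it contains an eigenvector $f_2=(1-\bar wz)^{-1}$, with $w\in\Delta$. Taking the means of $c^*f_2$ and $d^*f_2$ then gives $c(w)=d(w)=0$, which is excluded. By Lemma \ref{invert}, $A(k^*)$ and $A(k)$ are invertible.

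Put $(-\beta,\alpha)^T=A(k)^{-1}\epsilon_2$. The vector $k(-\beta,\alpha)^T$ lies in $\epsilon_2+\mathcal H^-$, and its second entry lies in $H^+$. So it equals $(x^*,1)^T$ for some $x\in zH^+$. Together with $k(d,-c)^T=\epsilon_1$, this says that
\begin{equation}\label{LU}
k=\mat{1}{x^*}{0}{1}\mat{\alpha}{\beta}{c}{d},\qquad \alpha d-\beta c=1.
\end{equation}
This is a triangular factorization of the required shape, with $a_2=\alpha(0)=1/d(0)$. If $X=C^s$, then $\alpha$, $\beta$ and $x$ are $C^s$, by Lemma \ref{invert}. Conversely, $\alpha d-\beta c=1$ excludes common zeros, so the assertion about $C^s$ is proved.

Conjugating the first row of (\ref{LU}) gives
\begin{equation}\label{row}
c^*x=d-\alpha^*,\qquad d^*x=-c-\beta^*.
\end{equation}
Multiply by $z^{-n-1}$ and apply $P_+$. Since $c^*$ and $d^*$ preserve $H^-$, the result is
$$A(k^*)\col{0}{P_+(z^{-n-1}x)}=\col{P_+(z^{-n-1}d)}{-P_+(z^{-n-1}c)}.$$
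Taking norms, we get $\tau_n(x)\le\|A(k)^{-1}\|^2(\tau_n(c)+\tau_n(d))$. Hence $x\in X$.

\emph{Step 3: $(c_2)\Rightarrow(b_2)$.} By hypothesis $k\in\mathcal K_0$, and (\ref{LU}) holds with $\alpha,\beta\in H^+$. Split $k$ as in (\ref{split}), and write $q_n=[\gamma,\delta]$ and $\rho_n=\delta(0)\le1$. Lemma \ref{strip} gives $d(0)=\rho_nd^{(n)}(0)$. Multiply (\ref{LU}) on the right by $p_n^{-1}$. The first column yields
\begin{equation}\label{key}
\delta^*-x^*\gamma=\alpha d^{(n)}-\beta c^{(n)}.
\end{equation}
Taking means, we find that
$$\rho_n-\int x^*\gamma=\alpha(0)d^{(n)}(0)=\rho_n^{-1}.$$
Now $\gamma\in z^{n+1}H^+$ and $\|\gamma\|^2=1-\|\delta\|^2\le1-\rho_n^2$. By the Cauchy--Schwarz inequality, $(\rho_n^{-1}-\rho_n)^2\le\tau_n(x)(1-\rho_n^2)$, and so
$$\rho_n^{-2}\le1+\tau_n(x).$$
In particular $\rho_n\to1$, which means that $\|k-p_n\|^2=2-2\rho_n\to0$. Since $\rho_{n-1}=\mathbf a(\zeta_n)\rho_n$, it also follows that
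$$1+\tau_n(\zeta)\le\prod_{j>n}(1+|\zeta_j|^2)=\rho_n^{-2}\le1+\tau_n(x).$$
Hence $\zeta\in X$.

\emph{Step 4: each $x\in zH^+\cap W^{1/2}$ comes from exactly one $k$.} By (\ref{row}), a loop $[c,d]\in\mathcal K_0$ satisfies (\ref{LU}), for this $x$ and some $\alpha,\beta\in H^+$, if and only if
\begin{equation}\label{system}
d_j=\sum_{i\ge0}x_{i+j}\bar c_i,\qquad c_j=-\sum_{i\ge0}x_{i+j}\bar d_i\qquad(j\ge1).
\end{equation}
The matrix $\Gamma=(x_{i+j})_{i,j\ge1}$ is symmetric and Hilbert--Schmidt. Let $\mathbf c,\mathbf d,\mathbf x$ be the vectors of coefficients with positive index. With $c_0=0$ and $d_0>0$, the system reads $\mathbf d=\Gamma\bar{\mathbf c}$, $\mathbf c=-d_0\mathbf x-\Gamma\bar{\mathbf d}$. Its unique solution in $l^2$ is
$$\mathbf c=-d_0(1+\Gamma\Gamma^*)^{-1}\mathbf x,\qquad \mathbf d=\Gamma\bar{\mathbf c}.$$
For this solution and $n\ge1$, the $n$th Fourier coefficient of $|c|^2+|d|^2$ is
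$$\sum_{j\ge0}(d_{j+n}\bar d_j+c_{j+n}\bar c_j)=\sum_{i,j\ge0}x_{i+j+n}(\bar c_i\bar d_j-\bar d_i\bar c_j)=0.$$
The double sum converges absolutely, by Cauchy--Schwarz. So the real function $|c|^2+|d|^2$ is a positive constant, proportional to $d_0^2$, and exactly one $d_0>0$ makes it equal to $1$.

Finally, $k$ determines $x$ by Proposition \ref{triangular}, and $k$ determines $\zeta$ by Step 1. Thus $\zeta\leftrightarrow k\leftrightarrow x$ are bijections.
\end{proof}

The identity $\alpha d-\beta c=1$ has a consequence that we need below. Assume ($a_1$) and ($a_2$). Then for $\mu\in L^2$,
\begin{equation}\label{divide}
\mu c,\ \mu d\in H^+\ \Rightarrow\ \mu\in H^+,\qquad
\mu a^*,\ \mu b^*\in H^-\ \Rightarrow\ \mu\in H^-.
\end{equation}
The first implication follows from $\mu=\alpha(\mu d)-\beta(\mu c)$ and (F1). The second is the first, applied to $\sigma(k_1)$ and $z^{-1}\mu^*$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

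We first treat scalar loops. In this section $X$ is $W^{1/2}$, $C^s$ or $C^\infty$.

\begin{lemma}\label{scalar}
For $\lambda\in X(S^1,S^1)$, these conditions are equivalent: $\dot A(\lambda)$ is invertible; $\lambda=e^\chi$ with $\chi\in X(S^1,i\mathbb R)$; $\lambda$ lies in the identity component of $X(S^1,S^1)$.
\end{lemma}

\begin{proof}
By (\ref{unitary}), applied to $\lambda$ and $\lambda^*$, the operator $T=\dot A(\lambda)$ is Fredholm. If $Tf=0$ and $T^*f'=0$, then $ff'=(\lambda f)(\lambda^*f')$ vanishes by (F1), so $f=0$ or $f'=0$. Hence $T$ is invertible exactly when its index is zero. The index is a locally constant function of $\lambda$. For $C^s$ and $C^\infty$ this follows from norm continuity, and for $W^{1/2}$ it follows from
$$\operatorname{ind}T=\operatorname{tr}(1-T^*T)-\operatorname{tr}(1-TT^*)=-\sum_j j|\lambda_j|^2.$$
It now suffices to write $\lambda=z^ne^\chi$ with $\chi\in X(S^1,i\mathbb R)$. Indeed, the path $z^ne^{\theta\chi}$, $0\le\theta\le1$, is continuous in $X$ (for $W^{1/2}$, by dominated convergence in (F4)). So the index is $-n$, and each of the three conditions says that $n=0$.

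Such a representation is elementary unless $X=W^{1/2}$. In that case let $L$ be the harmonic extension of $\lambda$, and let $Q_w$ be the Poisson kernel at $w\in\Delta$. Then
$$1-|L(w)|^2=\tfrac12\iint|\lambda(z)-\lambda(z')|^2Q_w(z)Q_w(z').$$
Moreover
$$|z-z'|^2Q_w(z)Q_w(z')=\Big|\frac{z-w}{1-\bar wz}-\frac{z'-w}{1-\bar wz'}\Big|^2\le4.$$
By (F4) and dominated convergence, $|L(w)|\to1$ as $w$ tends to any point of $S^1$. So $|L|>1/2$ on some annulus $r<|w|<1$, with $r>0$. There $L=w^ne^\phi$ for an integer $n$ and a smooth function $\phi$ with $|\nabla\phi|\le2|\nabla L|+\text{const}$. By (F4), we can take $\chi$ to be the radial limit of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda=\diag(\lambda,\lambda^{-1})$. An element of $SU(2)$ is determined by its first column. So for $|\lambda|=1$, the equation $k_1gk_2^*=\Lambda$ is equivalent to
\begin{equation}\label{column}
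g\col{d}{-c}=\lambda\col{a^*}{b^*}.
\end{equation}

\emph{(i) $\Rightarrow$ (ii).} Let $v=u^{-1}\epsilon_1=(u_{22},-u_{21})^T$, so that $gv=t\,(l_{11},l_{21})^T$. We have $|v|\in L^2$, and $\det u=1$ gives $|v|^{-1}\le|(u_{11},u_{12})|\in L^2$. Let $h$ be the outer function with $|h|=|v|$, as in (F2), and define
\begin{equation}\label{recover}
(c,d)=\frac{(u_{21},u_{22})}{h},\qquad
(a,b)=\frac{|t|\,(l_{11}^*,l_{21}^*)}{h},\qquad
\lambda=\frac{t}{|t|}\,\frac{h^*}{h}.
\end{equation}
Both pairs have length $1$ on $S^1$, since $|gv|=|v|$. Their entries lie in $H^+$, by (F1). Neither pair has a common zero in $\Delta$, because $\det u=\det l^*=1$. Also $c(0)=0$, $d(0)>0$ and $a(0)>0$. Dividing the formula for $gv$ by $h$ gives (\ref{column}). Only regularity remains to be checked.

If $X$ is $C^s$ or $C^\infty$, then $|v|$ is a nonvanishing element of $X$. By (F2) and (F3), $\log h\in X$, and (ii) follows from (\ref{recover}).

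Suppose that $X=W^{1/2}$. Let $\mathcal B$ be the space of $\phi\in L^\infty$ for which $\dot C(\phi)$ is Hilbert--Schmidt. It contains $H^+\cap L^\infty$, and a bounded $\phi$ lies in $W^{1/2}$ exactly when $\phi,\phi^*\in\mathcal B$. It is an algebra, because
\begin{equation}\label{leibniz}
\dot C(\phi\psi)=\dot C(\phi)\dot A(\psi)+P_-\phi\,\dot C(\psi).
\end{equation}
By (\ref{column}), $\mathcal B$ contains $\lambda a^*$ and $\lambda b^*$. Hence it contains $\lambda=a(\lambda a^*)+b(\lambda b^*)$.

We claim that $\dot A(\lambda)$ is invertible. If $f\in H^+$ and $\lambda f\in H^-$, then $f/h$ is a constant multiple of $(\lambda f)/h^*$. By (F1), the first of these functions has no negative modes and the second has only negative modes, so $f=0$. Replacing $h$ by $1/h$ shows that $\dot A(\lambda)^*=\dot A(\lambda^*)$ is injective too. Since $\dot C(\lambda)$ is compact, (\ref{unitary}) shows that $\dot A(\lambda)$ has closed range. This proves the claim.

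Now take $\phi=\lambda^*$ and $\psi=\lambda$ in (\ref{leibniz}). The left side vanishes, so
$$\dot C(\lambda^*)=-P_-\lambda^*\,\dot C(\lambda)\dot A(\lambda)^{-1}.$$
Thus $\lambda^*\in\mathcal B$. It follows that $a^*=\lambda^*(\lambda a^*)$ and $b^*=\lambda^*(\lambda b^*)$ are in $\mathcal B$. Therefore $\lambda$ and $k_1$ are in $W^{1/2}$, and so is $k_2=\Lambda^*k_1g$. By Lemma \ref{scalar}, $\lambda=e^\chi$ with $\chi\in W^{1/2}(S^1,i\mathbb R)$.

\emph{(ii) $\Rightarrow$ (iii).} By Lemma \ref{scalar}, $\dot A(\lambda)$ and $\dot A(\lambda^*)$ are invertible. Suppose that $f\in\mathcal H^+$ and $f'=gf\in\mathcal H^-$. Write
$$k_2f=\col{\mu}{\nu},\qquad\text{so that}\qquad k_1f'=\col{\lambda\mu}{\lambda^*\nu}.$$
The second rows show that $\nu\in H^+$ and $\lambda^*\nu\in H^-$, so $\nu=0$. Then $f=\mu\,(d,-c)^T$ and $f'=\lambda\mu\,(a^*,b^*)^T$. By (\ref{divide}), $\mu\in H^+$ and $\lambda\mu\in H^-$, so $\mu=0$. Thus $A(g)$ is injective, and it is invertible by Lemma \ref{invert}. The loop
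\begin{equation}\label{swap}
\sigma(g)^*=\sigma(k_2)^*\,\Lambda\,\sigma(k_1)
\end{equation}
is again of the form (ii). Hence $A(\sigma(g))$ is invertible, and so is $A_1(g)$.

\emph{(iii) $\Rightarrow$ (i).} This is Proposition \ref{triangular}, which also gives uniqueness in (i).

\emph{Uniqueness in (ii).} Let $f=\dot A(\lambda)^{-1}1$. The vector $f\,(d,-c)^T$ lies in $H^+\oplus zH^+$, and by (\ref{column}) the operator $A_1(g)$ sends it to $a(0)\epsilon_1$. Since $f\ne0$ a.e., the vector $A_1(g)^{-1}\epsilon_1$ determines the line through $(c,d)$ at almost every point. For a second factorization we therefore have $(\tilde c,\tilde d)=\mu\,(c,d)$ with $|\mu|=1$. By (\ref{divide}), both $\mu$ and $\mu^*$ lie in $H^+$. So $\mu$ is constant, and it equals $1$ because $d(0)$ and $\tilde d(0)$ are positive. Thus $g$ determines $k_2$. The same argument, applied to (\ref{swap}), shows that $g$ determines $k_1$, and hence $\lambda$.
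\end{proof}

\end{document}
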